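\documentclass[twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nr}[1]{\| #1\|_\rho}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{Chiral edge states of strongly interacting fermions in wide synthetic Hall ribbons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiral edge states of neutral fermions have been observed in ribbons whose $N$ legs are atomic spin states. In such ribbons the repulsion $U$ has infinite range across the sample and couples the two edges directly. Here we prove that wide ribbons screen it. At any positive temperature and finite filling per site, local number-conserving correlations approach those of free fermions if and only if $U/N\to0$. Edge-cyclotron orbits and the quantized edge current therefore survive a repulsion arbitrarily larger than the bulk gap. For $U$ proportional to $N$ we derive the exact free energy, and show that the Mott regime contains a transition between a chiral and a non-chiral phase.
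\end{abstract}

\maketitle

Atomic spin states coupled by Raman lasers act as the sites of a synthetic dimension, and together with an optical lattice they form a Hall ribbon with sharp edges~\cite{celi}. Mancini \emph{et al.} detected chiral currents and skipping orbits of fermions on ribbons of up to three legs~\cite{mancini}, in parallel with an experiment on bosons~\cite{stuhl}. They described their data with a single-particle model and pointed to wider, interacting ribbons as the next step. Later experiments reached large widths at the single-particle level~\cite{chalopin} and strong interactions on few legs~\cite{zhou}. Combining the two raises a basic difficulty, because atoms on opposite edges occupy the same point in real space. On few legs, numerical studies find that this nonlocal repulsion strongly modifies the chiral currents~\cite{barbarino,ferraretto}. At low density it produces crystals~\cite{crystals}, and it was recently found to turn a bosonic fractional Chern insulator into a trivial state~\cite{geraghty}. The rigorous results on interacting Hall edges do not apply to it: they require short-range interactions, together with weak coupling~\cite{porta} or a locality property of the Gibbs state that is known at high temperature~\cite{lampart}.

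Here we prove that the chiral edge states of Ref.~\cite{mancini} persist in wide interacting ribbons, and we determine the scale of repulsion at which they are first altered. We then solve the thermodynamics at that scale. That correlations become strong only at $U\sim Nt$, with $t$ the tunneling, is expected from dynamical mean-field theory~\cite{fgkp} and from slave-rotor theory~\cite{fg}, which has also been applied to Hubbard models with flux~\cite{chen}. The present work uses no mean-field approximation, and it controls the edges themselves, whose contribution to the energy is smaller than the interaction correction of the bulk. Complete proofs are given in the Supplementary Materials.

We consider $N$ legs $\alpha=1,\dots,N$ and a ring of $L\ge3$ rungs $j$, with $\hbar=k_B=1$. The Hamiltonian is $H=H_0+V$, where
\begin{align}
H_0={}&-t\sum_j(B_j+B_j^\dagger)+\sum_{j,\alpha}(\xi_\alpha-\mu)n_{j,\alpha}\nonumber\\
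&+\sum_{j,\alpha}\frac{\Omega_\alpha}{2}(c^\dagger_{j,\alpha}c_{j,\alpha+1}+\mathrm{h.c.}),\\
B_j={}&\sum_\alpha e^{i\varphi(\alpha-\bar\alpha)}c^\dagger_{j+1,\alpha}c_{j,\alpha},\\
V={}&\frac U2\sum_j(n_j-\bar n)^2 .
\end{align}
Here $t>0$, $U\ge0$, $\bar\alpha=(N+1)/2$ and $n_j=\sum_\alpha n_{j,\alpha}$. The term $H_0$ is the ribbon of Ref.~\cite{mancini} without the trap, in a gauge where the flux $\varphi$ appears on the legs. The Raman couplings $\Omega_\alpha$ and light shifts $\xi_\alpha$ are arbitrary, but bounded uniformly in $N$. We write $\av{\cdot}$ and $\av{\cdot}_0$ for the thermal averages of $H$ and $H_0$ at temperature $T>0$. Up to a constant, $H$ is the SU($N$) Hubbard Hamiltonian with Raman coupling at chemical potential $\mu+U(\bar n-\frac12)$. We first take $|\bar n-\av{n_j}_0|\le1$. This involves no fine tuning: it only says that $\mu$ is measured from the Hartree shift.

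The key property of a wide ribbon is the presence of the collective tunneling operator $B_j$. It moves exactly one atom between two rungs, yet $B_j/N$ is almost a nonzero number. Multiplying a local observable by a string of such operators therefore makes it commute \emph{exactly} with $V$, while hardly changing its action on the thermal state. The bulk serves as a phase reference in the sense of Aharonov and Susskind~\cite{as}. The quality of this reference is measured by
\begin{equation}
\varepsilon=\left(\frac{U/t+\ln N}{N}\right)^{1/4}.
\end{equation}

{\bf Theorem 1.} \emph{(a) Let $A_1,\dots,A_r$ be products of equally many creation and annihilation operators, with $d$ factors in total, acting on the rungs $|j|\le R$ and on arbitrary legs. For all times $|s_i|\le s$,}
\begin{multline}
\big|\av{A_1(s_1)\cdots A_r(s_r)}-\av{A^0_1(s_1)\cdots A^0_r(s_r)}_0\big|\\
\le C(1+ts)^{3d+1}\varepsilon ,\label{main}
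\end{multline}
\emph{where $A(s)$ evolves with $H$ and $A^0(s)$ with $H_0$. The constant $C$ is independent of $N$, $L$, $U$, $\varphi$ and the choice of legs.}

\emph{(b) If $U\ge uN$ with $u>0$ fixed, then for all large $N$ some number-conserving observable has $|\av A-\av A_0|\ge c_u\|A\|>0$. It acts on two adjacent rungs and at most $b_u$ adjacent legs, and $c_u,b_u$ do not depend on $N$ or $L$.}

We first apply this result to the equilibrium currents. The current on leg $\alpha$ is $J_\alpha=it\,e^{i\varphi(\alpha-\bar\alpha)}c^\dagger_{1,\alpha}c_{0,\alpha}+\mathrm{h.c.}$ For uniform $\Omega_\alpha=\Omega$ and $\xi_\alpha=0$, define the current of one edge by
\begin{equation}
I(\mu)=\lim_{w\to\infty}\,\lim_{N,L\to\infty}\sum_{\alpha\le w}\av{J_\alpha},
\end{equation}
along any sequence with $U/N\to0$. If $\mu_1$ and $\mu_2$ lie in the same gap of the Hofstadter spectrum, with Chern number $\mathcal C$, we obtain
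\begin{equation}
I(\mu_2)-I(\mu_1)=\frac{\mathcal C}{2\pi}(\mu_2-\mu_1)+O(e^{-c/T}).\label{quant}
\end{equation}
This holds for every fixed $U$, however large compared with the gap. It cannot be seen in Hartree-Fock theory, where the exchange term shifts the Raman coupling by an amount of order $U$.

Theorem 1 also covers the motion along the edge. Take $A_3$ to be a local number-conserving unitary, such as a short Raman pulse near the edge, $A_1=A_3^\dagger$, and $A_2$ a local density or current. By linearity, Eq.~(\ref{main}) shows that the resulting excitation follows the skipping orbits of free fermions, for times that grow as a power of $1/\varepsilon$. Since the legs in the theorem are arbitrary, any interaction-induced correlation between local observables on opposite edges vanishes as well.

We next turn to $U=uN$, where by part (b) the free description fails. We take $\Omega_\alpha=\Omega>0$ and $\xi_\alpha=\mu=0$, and now let $\bar n$ be any integer with $\bar n/N\to\nu\in(0,1)$. To each rung we assign a rotor with angular momentum $\ell_j\in\mathbb Z$. Let $S_j$ lower $\ell_j$ and raise $\ell_{j+1}$ by one unit, and set $Q_j=\av{\Phi|S_j|\Phi}$ for a normalized rotor state $\Phi$. Let $h_k$ be the tridiagonal $L\times L$ matrix with diagonal $\Omega\cos(k+\varphi j)$ and off-diagonal elements $-t_j,-t_j^*$. The free energy of free fermions with filling $\nu$ on every rung is
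\begin{multline}
F_L(\{t_j\})=\max_{\lambda_1,\dots,\lambda_L}\Big[\nu\sum_j\lambda_j\\
-T\int_0^{2\pi}\frac{dk}{2\pi}\tr\ln\big(1+e^{-(h_k-\lambda)/T}\big)\Big],\label{FL}
\end{multline}
with $\lambda=\mathrm{diag}(\lambda_j)$.

{\bf Theorem 2.} \emph{Let $G=-T\ln\mathrm{Tr}\,e^{-H/T}$. For all $u,T>0$ the limit $f(\varphi)=\lim_{L\to\infty}\lim_{N\to\infty}G/NL$ exists, and}
\begin{equation}
f=\lim_{L\to\infty}\frac1L\inf_\Phi\Big[\frac u2\sum_j\av{\ell_j^2}_\Phi+F_L(\{tQ_j\})\Big].\label{rotor}
\end{equation}

The slave-rotor decoupling of Ref.~\cite{fg} thus becomes exact for the free energy, provided that the rotors are kept as a full quantum chain and the $Q_j$ may be nonuniform.

Finally, we use Eq.~(\ref{rotor}) to follow the chirality into the Mott regime $u\gg t$, where the variance of $n_j$ is at most $2t/u$ as $N\to\infty$. We measure it by
\begin{equation}
\mathcal J=-\frac1N\sum_\alpha(\alpha-\bar\alpha)\av{J_\alpha}=\frac1{NL}\frac{\partial G}{\partial\varphi},
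\end{equation}
which equals $I$ when currents $\pm I$ flow on the two edges. Its integral over a flux window $[\varphi_1,\varphi_2]$ tends to $f(\varphi_2)-f(\varphi_1)$. We prove two statements. For $T\ge2t^2/u$ this integral vanishes on every window. On the other hand, for every $u$ above a constant $u_0(t,\Omega,\nu)$,
\begin{equation}
\lim_{L\to\infty}\lim_{N\to\infty}\int_0^{2\pi\nu}\mathcal J\,d\varphi<0\label{chiral}
\end{equation}
at sufficiently low $T>0$. The limiting free energy at $\varphi=2\pi\nu$ is consequently nonanalytic in $T$. The mechanism combines the link ordering of large-$N$ magnets~\cite{am} with the coupled-wire picture of the Hall effect~\cite{kml}. At one atom per flux quantum, the Fermi points of neighboring rungs are nested, so that $Q_j\ne0$ is favorable however large $u$ is.

These results are asymptotic in $N$. The constants are not optimized and grow as $T$ decreases, so they give no numerical prediction for the six legs of $^{173}$Yb. They concern positive temperature and a number of atoms per rung proportional to $N$, which is a different regime from those of Refs.~\cite{crystals,geraghty} and from the single-leg quench of Ref.~\cite{mancini}. For $U\propto N$ we control the flux-integrated current, but not its profile across the ribbon.

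In conclusion, we have shown that the chiral edge states of a wide synthetic ribbon are insensitive to its infinite-range repulsion precisely when $U\ll Nt$, and that chiral currents persist at low temperature far beyond this scale. In the screened regime the local state is Gaussian, so a search for fractional states at fixed filling must use temperatures that decrease with $N$, a repulsion of order $Nt$, or interactions that break the SU($N$) symmetry.

\renewcommand{\theequation}{S.\arabic{equation}}
\setcounter{equation}{0}
\renewcommand{\thesection}{S.\Roman{section}}
\onecolumngrid
\newpage
\begin{center}
{\bf\large Supplementary Materials for\\
``Chiral edge states of strongly interacting fermions in wide synthetic Hall ribbons''}
\end{center}

\section{Setup}

In Secs.~S.I--S.IV we set $t=1$. Positive constants $C,c$ may depend on $\beta=1/T$, on the bounds on $\Omega_\alpha,\xi_\alpha,\mu$, and on the degree of the observables, but not on $N,L,U,\varphi$. The Gibbs states are $\rho,\rho_0$, with grand potentials $G,G_0$, and $S$ is the von Neumann entropy. The one-body matrix of $H_0$ is $h$, and $\gamma=n_F(h)$ with $n_F(E)=(1+e^{\beta E})^{-1}$. Since $\|h\|\le C$, we have $c\le\gamma\le1-c$. In proving Theorem 1(a) we may assume that $N$ is large and $U\le N$, since otherwise $\varepsilon\ge c$ and the bound is trivial.

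Besides the operator norm we use $\nr X=\av{X^\dagger X}^{1/2}$. It is invariant under evolution with $H$, and $\nr{YX}\le\|Y\|\nr X$. For sites $x=(j,\alpha)$ and a one-body matrix $y$, we write $\hat y=\sum y_{xx'}c_x^\dagger c_{x'}$.

{\bf Free fluctuations.} For any Gibbs state $\sigma_0$ of a number-conserving quadratic Hamiltonian and any Hermitian $y$,
\begin{equation}
\ln\av{e^{\hat y-\av{\hat y}_{\sigma_0}}}_{\sigma_0}\le\tfrac12\tr y^2 .\label{subg}
\end{equation}
Indeed, the second derivative of $\ln\av{e^{a\hat y}}_{\sigma_0}$ is the variance of $\hat y$ in the state proportional to $e^{a\hat y/2}\sigma_0e^{a\hat y/2}$. This state is again free, with some one-body density matrix $\gamma_a$, so the variance is $\tr[\gamma_ay(1-\gamma_a)y]\le\tr y^2$.

{\bf Mean tunneling.} If $h'+ay$ has bounded eigenvalues $E_m$, then in its eigenbasis
\begin{equation}
\frac{d^2}{da^2}\Big[-T\tr\ln(1+e^{-\beta(h'+ay)})\Big]=\sum_{m,n}|y_{mn}|^2\,\frac{n_F(E_m)-n_F(E_n)}{E_m-E_n}\in\Big[-\frac{\tr y^2}{4T},\,-c\tr y^2\Big].\label{second}
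\end{equation}
Apply this with $h'$ the decoupled rungs and $\hat y=-\sum_j(B_j+B_j^\dagger)$, so that $\tr y^2=2NL$. The first derivative vanishes at $a=0$. At $a=1$ it equals $-2NL\,\mathrm{Re}\,\kappa$, where $\kappa=\av{B_j}_0/N$. Hence $|\kappa|\ge c$.

\section{Squeezing of the rung occupations}

{\bf Trial state.} We construct a Gutzwiller-type state by a weak measurement followed by feedback. Let $\sigma_0$ be a free state as above, $\Phi$ a normalized rotor state supported on $|\ell_j|\le D$, and $n_*$ the integer closest to $\bar n$. We set aside the last $M$ legs and let $m_j$ count the atoms of rung $j$ on the other legs. We assume
\begin{equation}
cM\le n_*-\av{m_j}_{\sigma_0}\le(1-c)M,\qquad D\le cM/2 .\label{room}
\end{equation}
First trace out the $M$ spare legs. Then measure with the Kraus operators $K_q=\Phi(m-q)$, $q\in\mathbb Z^L$. After the outcome $q$, fill the first $n_*-q_j$ spare sites of rung $j$, or none if this number is outside $[0,M]$. Call the averaged state $\sigma$. It has three properties.

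(i) $S(\sigma)\ge S(\sigma_0)-ML\ln2$. The partial trace loses at most $ML\ln2$. The measurement is a unital channel and cannot lower the entropy, and neither can appending a classical register.

(ii) The channel leaves unchanged every operator that commutes with all $m_j$. It multiplies the tunneling terms of link $j$ by $\sum_\ell\Phi^*(\ell-e_j+e_{j+1})\Phi(\ell)=Q_j$, where $e_j$ is a unit vector. The terms of $H_0$ touching the spare legs have total norm at most $CML$.

(iii) The variable $\ell=m-q$ has distribution $|\Phi|^2$. Whenever $|m_j-\av{m_j}_{\sigma_0}|\le cM/2$, Eq.~(\ref{room}) ensures that the feedback succeeds and $n_j=n_*+\ell_j$. By Eq.~(\ref{subg}), the failure probability on each rung is at most $2e^{-c'M^2/N}$.

Let $H_0[Q]$ be $H_0$ with $B_j$ replaced by $Q_jB_j$. The Gibbs variational principle gives
\begin{equation}
G\le\av{H_0[Q]}_{\sigma_0}-TS(\sigma_0)+\frac U2\sum_j\av{(\ell_j+n_*-\bar n)^2}_\Phi+CL\big(M+UN^2e^{-c'M^2/N}\big).\label{trial}
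\end{equation}

{\bf Free-energy bound.} Choose $\sigma_0=\rho_0$ and $\Phi\propto\prod_j\cos(\pi\ell_j/2D)$ on $|\ell_j|\le D$, which gives $Q_j=\cos^2(\pi/2D)$. Take $D=\lceil(N/(U+1))^{1/4}\rceil$ and $M=\lceil C_1\sqrt{N\ln N}\rceil$, with $C_1$ so large that $e^{-c'M^2/N}\le N^{-3}$. Condition (\ref{room}) follows from $c\le\gamma\le1-c$ and $|\bar n-\av{n_j}_0|\le1$. Therefore
\begin{equation}
G-G_0\le CL\big(N/D^2+UD^2+M\big)\le CNL\varepsilon^2 .
\end{equation}
Since $V\ge0$, the relative entropy satisfies $S(\rho\|\rho_0)=\beta(G-G_0-\av V)\le CNL\varepsilon^2$.

{\bf Collective variables.} If $y$ acts on at most two rungs and $\|y\|\le1$, we claim that
\begin{equation}
\nr{\hat y-\av{\hat y}_0}\le CN\varepsilon .\label{conc}
\end{equation}
It suffices to treat Hermitian $y$. Let $Y_j$ be the $L$ translates of $Y=\hat y-\av{\hat y}_0$ around the ring. Each support overlaps at most two others, so the translates fall into three classes with disjoint supports. Within a class the $Y_j$ commute, and with independent standard Gaussian variables $g_j$,
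\[
\big\langle e^{\sum_jY_j^2/8N}\big\rangle_0=\mathbb E\big\langle e^{\sum_jg_jY_j/2\sqrt N}\big\rangle_0\le\mathbb E\,e^{\sum_jg_j^2/4}=\prod_j\sqrt2 .
\]
Here we used Eq.~(\ref{subg}) and $\tr y^2\le2N$. The variational principle and the Golden-Thompson inequality give $\av X\le S(\rho\|\rho_0)+\ln\av{e^X}_0$ for Hermitian $X$. Summing over the classes and using the translation invariance of $\rho$, we find $L\av{Y^2}/8N\le3S(\rho\|\rho_0)+\frac L2\ln2$. This proves Eq.~(\ref{conc}).

\section{Dressed operators}

{\bf Link operators.} Set $z_j=B_j/N\kappa$, $P_j=(1+z_jz_j^\dagger)^{-1}$ and
\begin{equation}
w_j=2P_jz_j .
\end{equation}
Then $\|w_j\|\le1$, because $4x\le(1+x)^2$. Since $P_j$ commutes with all rung occupations, $w_j$ moves exactly one atom from rung $j$ to rung $j+1$. Its adjoint has the same form with $z_j$ and $z_j^\dagger$ exchanged. Dropping the index, we have
\begin{equation}
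w-1=P\big[(z-1)-z(z^\dagger-1)\big],\qquad[H_0,w]=2P[H_0,z]-P\big([H_0,z]z^\dagger+z[H_0,z^\dagger]\big)w .\label{wid}
\end{equation}
The operators $z-1$ and $[H_0,z]$, and their adjoints, have zero mean in $\rho_0$. Each is $1/N$ times a bounded number of bilinears of the type in Eq.~(\ref{conc}), up to a constant. Their $\rho$-norms are thus at most $C\varepsilon$. The commutator of two such operators has operator norm at most $C/N$, and the same then holds for the commutator of one of them with $P$, $w$ or $w^\dagger$.

Let $W$ be a product of $m$ factors $w_j$ or $w_j^\dagger$. Then
\begin{equation}
\nr{W-1}\le Cm\varepsilon,\qquad\nr{[H_0,W]}\le Cm^2\varepsilon .\label{string}
\end{equation}
The first bound follows by telescoping, with the factor $w-1$ on the right of each term. For the second, use the Leibniz rule and Eq.~(\ref{wid}). In each term move $[H_0,z]$ or $[H_0,z^\dagger]$ to the far right, at a cost $Cm/N\le Cm\varepsilon$.

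{\bf Polynomials.} Consider $A=\sum a(x_1,\dots,x_d)\,c^\#_{x_1}\cdots c^\#_{x_d}$, with a fixed pattern of creation and annihilation operators $c^\#$. We call it balanced if the two kinds are equally many. We regard $A$ as specified by the array $a$ and define
\[
|A|=\sum|a(x_1,\dots,x_d)|\prod_i(1+|j_i|)^2 ,
\]
where $|j|$ is the distance from rung $0$. Then $\|A\|\le|A|$ and $|AA'|=|A||A'|$.

Let $\cL=[H,\cdot]$ and $\cL_0=[H_0,\cdot]$. The latter acts on each index of $a$ through $h$, and $|\cL_0A|\le C|A|$. By the exponential series, the kernel of $e^{ish}$ decays exponentially beyond a distance $C|s|$. Within that distance, unitarity and the Cauchy-Schwarz inequality bound the $\ell^1$ norm of a column by $C(1+|s|)$, while the weight grows by at most $C(1+|s|)^2$. Hence
\begin{equation}
|e^{is\cL_0}A|\le C(1+|s|)^{3d}|A| .\label{freeev}
\end{equation}
By Fourier transformation, every smooth function of $h$ is bounded in the corresponding one-body norm.

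{\bf Time evolution.} For a balanced monomial define $\cD A=AW$ as follows. For each creation operator on rung $j$, the product $W$ contains $|j|$ link operators carrying one atom from $j$ to $0$. For each annihilation operator it contains the reverse string. We extend $\cD$ linearly to arrays. By construction $\cD A$ commutes with every $n_j$, and hence with $V$. For a monomial this gives
\[
\cL\cD A=\cL_0A+(\cL_0A)(W-1)+A[H_0,W].
\]
The number of factors in $W$ obeys $m^2\le\prod_i(1+|j_i|)^2$. Equation~(\ref{string}) therefore yields, for every balanced polynomial,
\[
\nr{(\cD-1)A}\le C\varepsilon|A|,\qquad\nr{(\cL\cD-\cD\cL_0)A}\le C\varepsilon|A| .
\]
We now integrate the derivative of $e^{i(s-s')\cL}\cD e^{is'\cL_0}A$ over $s'$ from $0$ to $s$, and remove $\cD$ at both ends. Using Eq.~(\ref{freeev}) and the invariance of $\nr\cdot$, we obtain
\begin{equation}
\nr{e^{is\cL}A-e^{is\cL_0}A}\le C\varepsilon(1+|s|)^{3d+1}|A| .\label{dyn}
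\end{equation}

\section{Correlation functions}

{\bf Detailed balance.} Choose a smooth, compactly supported $g$ equal to $1$ on $[-d\|h\|,d\|h\|]$. This interval contains the spectrum of $\cL_0$ on arrays of degree $d$, so $g(\cL_0)A=A$. Put $\tilde A=g(\cL)A$. For $0\le a\le\beta$, write $e^{a\omega}g(\omega)$ as a Fourier integral and apply Eq.~(\ref{dyn}) to $A$ and $A^\dagger$. This gives
\[
\|e^{a\cL}\tilde A\|\le C|A|,\qquad\nr{e^{a\cL}\tilde A-e^{a\cL_0}A}+\nr{(e^{a\cL}\tilde A-e^{a\cL_0}A)^\dagger}\le C\varepsilon|A| .
\]
We combine these bounds with the exact identities $\av{Y\tilde A}=\av{(e^{\beta\cL}\tilde A)Y}$ and $\tilde A\rho^{1/2}=\rho^{1/2}e^{\beta\cL/2}\tilde A$. For any operator $Y$ and balanced $A$,
\begin{align}
\big|\av{YA}-\av{(e^{\beta\cL_0}A)Y}\big|&\le C\varepsilon\|Y\||A| ,\label{kms}\\
\nr{YA}&\le C|A|\big(\nr Y+\varepsilon\|Y\|\big).\label{mult}
\end{align}

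{\bf Wick's theorem.} Let $c^\dagger(v)=\sum_xv(x)c_x^\dagger$, with adjoint $c(v)$, and let $X$ be a polynomial with one more creation than annihilation operator. In this paragraph $O(\varepsilon)$ includes a factor $|X||c(v)|$. For a site $x$ on rung $0$, Eq.~(\ref{kms}) with $A=c_x^\dagger c(v)$ and $Y=Xc_x$ reads
\[
\av{Xc_xc_x^\dagger c(v)}=\av{c^\dagger(e^{\beta h}\delta_x)\,Z\,c_x}+O(\varepsilon),\qquad Z=c(e^{-\beta h}v)X .
\]
We average over the $N$ sites $x$ of the rung, which acts as a particle reservoir. Put $\nu_0=\av{n_0}_0/N$.

On the left we obtain the factor $1-n_0/N$. We commute it through $c(v)$ at a cost $O(1/N)$ and apply Eq.~(\ref{conc}). The result is $(1-\nu_0)\av{Xc(v)}+O(\varepsilon)$.

On the right we commute $c^\dagger(e^{\beta h}\delta_x)$ through the even operator $Z$. The averaged error is $O(1/N)$, because the rows of $e^{\beta h}$ are uniformly summable. This leaves $Z$ times $N^{-1}\sum_xc^\dagger(e^{\beta h}\delta_x)c_x$, which is a sum of two-rung bilinears with summable matrix norms. By Eq.~(\ref{conc}) we may replace it by its free mean. This mean is $N^{-1}\sum_x(\gamma e^{\beta h})_{xx}=1-\nu_0$.

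Since $1-\nu_0\ge c$, we conclude that $\av{Xc(v)}=\av{c(e^{-\beta h}v)X}+O(\varepsilon)$. Following Gaudin~\cite{gaudin}, we add $\av{c(v)X}$ to both sides and set $v=(1-\gamma)v'$, so that $v+e^{-\beta h}v=v'$:
\begin{equation}
\av{c(v')X}=\big\langle\{c((1-\gamma)v'),X\}\big\rangle+O(\varepsilon).
\end{equation}
The anticommutator is a sum of balanced polynomials of degree lower by two, with total norm at most $C|c(v')||X|$. The same recursion holds without error in $\rho_0$. Every balanced monomial can be reordered to begin with an annihilation operator, up to terms of lower degree. Induction on the degree gives
\begin{equation}
|\av A-\av A_0|\le C\varepsilon|A| .\label{static}
\end{equation}

{\bf Proof of Theorem 1(a).} Replace $A_i(s_i)$ by $A_i^0(s_i)$ one factor at a time, starting from the right. At each step, the factors to the right of the difference form a balanced polynomial whose norm is bounded by Eq.~(\ref{freeev}). Those to the left have operator norm at most one. Equations (\ref{mult}) and (\ref{dyn}) bound the error by $C(1+s)^{3d+1}\varepsilon$, where $C$ now also depends on $R$. Applying Eq.~(\ref{static}) to the final product proves Eq.~(\ref{main}).

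{\bf Proof of Theorem 1(b).} A Fock state with $n_j=n_*$ shows that $\av V\le G-G_0\le CNL+UL/8$. For $U\ge uN$ we thus have
\begin{equation}
\nr{n_j-\bar n}^2\le C/u+1/4 .\label{var}
\end{equation}
Let $z=z_0$ and $\Delta=\max(\nr{z-1},\nr{z^\dagger-1})$. The identity $z=[n_1-\bar n,z-1]$ gives
\[
1-\Delta\le|\av z|\le2\Delta\nr{n_1-\bar n},
\]
so $\Delta$ is bounded below by some $\Delta_u>0$. Divide the legs into blocks of between $b$ and $2b$ adjacent legs. Then $z-1$ is a convex combination of operators $\zeta$, each being the block average of the terms of $B_0/\kappa$ minus its free mean. By the triangle inequality, some block has $\av{\zeta^\dagger\zeta}\ge\Delta_u^2$ or $\av{\zeta\zeta^\dagger}\ge\Delta_u^2$. In the free state both quantities are at most $C/b$, by Wick's theorem. Since $\|\zeta\|\le C$, choosing $b$ large proves the claim.

\section{Edge currents}

Let $h_+$ be the Hofstadter matrix on the half-plane $\alpha\ge1$, without $\mu$. Let $\mathcal I[g]$ be the sum over all legs of the current $J_\alpha$ in the one-body density matrix $g(h_+)$. We use the single-particle bulk-edge correspondence~\cite{hatsugai,skr}: if $g$ is smooth and supported in a gap of the planar model, then $\mathcal I[g]=\frac{\mathcal C}{2\pi}\int g(E)\,dE$. Here $\mathcal C$ is the total Chern number of the bands below the gap, with the orientation fixed by this formula.

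In the full plane the leg current vanishes for every $g$, since it is independent of $\alpha$ by magnetic translations and odd under inversion. On leg $\alpha$, the propagators of the plane and the half-plane differ by at most $2\min\{1,(C|s|)^\alpha/\alpha!\}$, and the sum of these bounds over $\alpha$ is at most $C(1+|s|)$. By Fourier transformation, the sum defining $\mathcal I[g]$ converges absolutely and $|\mathcal I[g]|\le C\|g\|_{C^3}$. The norm is taken on a fixed neighborhood of the spectrum, and $C$ is independent of $T$.

The same locality shows that the free finite ribbon converges near its edge to the half-plane. Theorem 1 then gives $I(\mu)=\mathcal I[n_F(\cdot-\mu)]$. Put $g=n_F(\cdot-\mu_2)-n_F(\cdot-\mu_1)$, so that $\int g=\mu_2-\mu_1$. Take a smooth cutoff $\chi$ supported in the gap and equal to $1$ near $[\mu_1,\mu_2]$. The correspondence applies to $\chi g$, while the integral and the $C^3$ norm of $(1-\chi)g$ are $O(e^{-c/T})$. This proves Eq.~(\ref{quant}).

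\section{Rotor description}

We now set $U=uN$ and restore $t$. Removing one link changes $G$ by at most $tN$. Thus $G/N$ is additive in $L$ up to bounded terms, and it suffices to find its limit for an open chain of fixed length $L$. On such a chain we gauge the flux onto the rungs, so that the Hamiltonian is uniform along $\alpha$ apart from the two edges.

Consider a free ribbon of $b$ legs with tunnelings $t_j$ and chemical potentials $\lambda_j$. Cutting and gluing Raman bonds shows that its grand potential per leg differs from the integral term in Eq.~(\ref{FL}) by at most $CL/b$, uniformly in $t_j$ and $\lambda_j$. The bracket in Eq.~(\ref{FL}) is jointly concave in $(t_j,\lambda_j)$, so $F_L$ is concave. Its maximum over $\lambda$ is attained because $0<\nu<1$.

{\bf Upper bound.} By continuity it suffices to consider $\Phi$ of finite support. Let $\sigma_0$ be the Gibbs state of the free ribbon with tunnelings $tQ_j$ and the maximizing $\lambda_j$. Derivatives of concave functions converge to those of a differentiable limit, so $\av{n_j}_{\sigma_0}=\nu N+o(N)$. Condition (\ref{room}) then holds for $M=\lceil\delta N\rceil$ and large $N$. Letting $N\to\infty$ and then $\delta\to0$ in Eq.~(\ref{trial}), we find that $\limsup G/N$ is at most the bracket in Eq.~(\ref{rotor}).

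{\bf Lower bound.} We adapt the de Finetti method for mean-field systems~\cite{rw}. We use the following theorem~\cite{flv}: a state of one distinguished system and infinitely many identical systems, invariant under permutations of the latter, is a mixture of product states $\sigma\otimes\eta\otimes\eta\otimes\cdots$.

Remove the Raman bonds between consecutive blocks of $b$ legs, which changes $G/N$ by at most $CL/b$. Each one-body term now acts within a block and conserves its particle number. The blocks can therefore be treated as ordinary tensor factors, and the new Gibbs state $\rho'$ is invariant under their permutations. The fewer than $b$ leftover legs contribute $o(N)$ to the one-body energy and the entropy.

Record the rung occupations in rotors through the isometry $\psi\mapsto\sum_\ell\psi_{n=\bar n+\ell}\otimes|\ell\rangle$, where $\psi_{n=\bar n+\ell}$ is the component with $n_j=\bar n+\ell_j$ for all $j$. In the image of $\rho'$, the operator $B_j$ is represented by $B_j\otimes S_j$, and $V$ by $\frac{uN}2\sum_j\ell_j^2$. The Raman terms are unchanged. The argument for Eq.~(\ref{var}) bounds $\sum_j\av{\ell_j^2}$ uniformly in $N$. Hence, along a subsequence realizing $\liminf G/N$, the states of the rotors and any $p$ blocks converge in trace norm. By the theorem, the limits are $\int\sigma\otimes\eta^{\otimes p}\,d\mathbb P$ for one probability measure $\mathbb P$.

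We need the density and the entropy of this limit. Let $n_j^{(b)}$ count the atoms of rung $j$ in one block. Expanding $\av{(n_j/N-\nu)^2}\to0$ in pairs of blocks gives $\int(\av{n_j^{(b)}}_\eta/b-\nu)^2d\mathbb P=0$. Thus almost every $\eta$ has filling $\nu$ on each rung.

The rotor entropy is at most $L\ln(N+1)$. By subadditivity, $\limsup S(\rho')/N\le S(\int\eta^{\otimes p}d\mathbb P)/pb$. Moreover,
\[
S\Big(\int\eta^{\otimes p}d\mathbb P\Big)\le p\int S(\eta)\,d\mathbb P+O(\ln p).
\]
Indeed, the Holevo quantity can only increase when each $\eta$ is purified, and the purified states lie in a symmetric subspace whose dimension is polynomial in $p$.

Let $H_b[Q]$ be the free Hamiltonian of one block with tunnelings $tQ_j$. Taking $p\to\infty$ and using the lower semicontinuity of $\av{\ell_j^2}$, we obtain
\[
\liminf\frac GN\ge\int\Big[\frac u2\sum_j\av{\ell_j^2}_\sigma+\frac{\av{H_b[Q(\sigma)]}_\eta-TS(\eta)}b\Big]d\mathbb P-\frac{CL}b .
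\]
Since $\eta$ has filling $\nu$, the variational principle at arbitrary chemical potentials $\lambda_j$ bounds the second term below by $F_L(\{tQ_j(\sigma)\})-CL/b$. By concavity of $F_L$, mixed rotor states do no better than pure ones. Letting $b\to\infty$ proves Theorem 2.

\section{Chirality in the Mott regime}

Define the grand potential of a single rung,
\[
\omega(\lambda)=-T\int_0^{2\pi}\frac{dk}{2\pi}\ln\big(1+e^{-\beta(\Omega\cos k-\lambda)}\big),
\]
and fix $\lambda_0$ by $\omega'(\lambda_0)=-\nu$. Decoupled rungs have free energy $f_d=\nu\lambda_0+\omega(\lambda_0)$, which is independent of $\varphi$ and analytic in $T$. The trial state with all $\ell_j=0$ gives $G\le NLf_d+o(N)$, so $f\le f_d$. On the other hand, $\|B_j+B_j^\dagger\|=N$ and $\av{n_j}=\nu N+o(N)$ give $G\ge\av V-tNL+NLf_d-o(N)$. Hence $\av{(n_j-\bar n)^2}\le2t/u+o(1)$, as stated in the main text.

Taking the expectation of $[\ell_{j+1}-\ell_j,S_j]=2S_j$ gives $|Q_j|^2\le\av{(\ell_{j+1}-\ell_j)^2}_\Phi$. Therefore
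\begin{equation}
\frac u2\sum_j\av{\ell_j^2}_\Phi\ge\frac u8\sum_j|Q_j|^2 .\label{cost}
\end{equation}

{\bf High temperature.} Choose $\lambda_j=\lambda_0$ in Eq.~(\ref{FL}). The lower bound in Eq.~(\ref{second}) gives $F_L\ge Lf_d-\sum_j|t_j|^2/4T$. Together with Eq.~(\ref{cost}), this shows that $f(\varphi)=f_d$ for all $\varphi$ when $T\ge2t^2/u$.

{\bf Zero flux.} There is a constant $C_\nu$, independent of $T$, such that
\[
\omega(\lambda_0+x)\ge\omega(\lambda_0)-\nu x-C_\nu x^2\quad\text{for all }x .
\]
To see this, note that $-\omega''$ is the density of states of the cosine band smeared by $-n_F'$. It is always at most $1/4T$. At small $T$, $\lambda_0$ stays away from the band edges $\pm\Omega$, so $-\omega''$ is bounded uniformly in a fixed neighborhood of $\lambda_0$. Outside this neighborhood we use $|\omega'|\le1$.

At $\varphi=0$, $h_k$ is $\Omega\cos k$ plus a $k$-independent matrix. Its eigenvalues $x_i$ satisfy $\sum_ix_i=0$ and $\sum_ix_i^2=2\sum_j|t_j|^2$. Thus $F_L\ge Lf_d-2C_\nu\sum_j|t_j|^2$. By Eq.~(\ref{cost}), $f(0)=f_d$ at all temperatures when $u\ge u_0=16C_\nu t^2$.

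{\bf Resonant flux.} Group the rungs in pairs, each in the rotor state proportional to $|0,0\rangle+a|1,-1\rangle+a|{-1},1\rangle$ with $a$ real and small. The links between pairs have $Q=0$. Within a pair $Q=2a/(1+2a^2)$, and the rotor energy is $uQ^2/2+O(Q^4)$. At $Q=0$ the maximum over $\lambda$ is nondegenerate, and the bracket in Eq.~(\ref{FL}) is even in $Q$. Equation (\ref{second}) therefore gives
\begin{equation}
F_2(tQ)=2f_d-\Pi\,t^2Q^2+O(Q^4),\qquad\Pi=\int_0^{2\pi}\frac{dk}{2\pi}\frac{n_F(E_{k+\varphi})-n_F(E_k)}{E_k-E_{k+\varphi}},
\end{equation}
with $E_k=\Omega\cos k-\lambda_0$. Hence $f(\varphi)<f_d$ whenever $2t^2\Pi>u$.

As $T\to0$, the occupied momenta are $|k-\pi|<\pi\nu$. Take $\varphi=2\pi\nu$ and $k=\pi-\pi\nu-q$ with $q>0$ small. Then $k$ is empty, $k+\varphi$ is occupied, and $E_k-E_{k+\varphi}\le2\Omega q$. The integrand is nonnegative, so Fatou's lemma gives $\Pi\to\infty$. For every $u\ge u_0$ we therefore have $f(2\pi\nu)<f_d=f(0)$ at sufficiently low $T$, which is Eq.~(\ref{chiral}). The difference $f(2\pi\nu)-f_d$ vanishes for $T\ge2t^2/u$ but not identically, so it is not analytic in $T$.

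\end{document}
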